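# Proof of the Domain Memory Effect in Ising Models with Dipole Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract**

Saturated domains of a metamagnet can return to their former positions after the field has been removed and applied again. Nowak and Hucht saw this approximately, for stripes, in a simulation of a diluted Ising antiferromagnet with dipole interaction. We prove a memory theorem for their Hamiltonian, with the dipole interaction untruncated and for every dipole strength up to the simulated one. At weak dilution and low temperature, a pattern of arbitrary shape is recovered after a cycle to zero field. Outside a layer along its boundaries, each spin regains its original value with probability as close to one as desired, uniformly in the sample size.

The pattern is stored in stacks of antiferromagnetic domain walls, which later nucleate the saturated phase. Dilution is not needed for this. At the simulated dipole strength we also find a nonzero storage field at which the dynamics is exactly random sequential adsorption in independent rows. There the resolution of the recovered pattern does not depend on the storage time, which in the pure system may be exponentially long in $1/T$.

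---

An Ising metamagnet passes from antiferromagnetic order to saturation through a mixed phase in which both states form domains [1]. Faraday imaging of $\mathrm{Fe}_x\mathrm{Mg}_{1-x}\mathrm{Cl}_2$ showed that the saturated domains reappear after the field has been switched off and on [2]. Nowak and Hucht [3] simulated this cycle on a $190\times50$ lattice with dipole interaction and found that saturation sets in first where it had been before. They attributed the effect to antiferromagnetic domain walls, which are left behind at zero field and are pinned by vacancies [4].

In this paper we prove that domains are recovered in their model, in the limit of weak dilution and low temperature. The result goes beyond the observation of [3] in three respects. The pattern is arbitrary and independent of the vacancies, the recovery is spin by spin, and there is an error bound valid for all sample sizes.

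The standard proof of return point memory [5], like its recent extension to several fields [6], uses an ordering of configurations that the dynamics preserves. It does not apply to dipolar couplings, which have both signs. For antiferromagnetic chains, return point memory has been found numerically and proved for spin-exchange dynamics [7]. Disorder-induced domain memory in films has been studied by experiment and simulation [8]. We know of no earlier proof of the effect in [2,3].

Three of our tools come from other work. They are the graphical construction of spin dynamics [9], the deduction of droplet growth from the advance of half-planes [10], and the connection between frozen Ising states and sequential adsorption [11]. The main new step is a bound on the dipolar field at the edge of a saturated droplet that holds for any surrounding domain structure.

The Hamiltonian of [3], on a finite set $\Lambda\subset\mathbb Z^2$ with open boundaries, is

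$$
H=\sum_{\langle i,j\rangle}s_is_j-B\sum_i s_i+d\sum_{\{i,j\}}K(i-j)s_is_j,
\qquad K(x,z)=\frac{x^2-2z^2}{(x^2+z^2)^{5/2}} .
$$

Each pair is counted once, and $s_i=\epsilon_i\sigma_i$ with $\sigma_i=\pm1$. Sites of $\Lambda$ are vacant ($\epsilon_i=0$) independently with probability $p$, and sites outside $\Lambda$ count as vacant. Rows run along $x$ and columns along the easy axis $z$. The simulation used $d=1/2$.

We use heat-bath dynamics. Every site has a Poisson clock of rate one. When it rings, the spin is set to the sign of $h_i+\xi$. Here $h_i=-\partial H/\partial s_i$, and $\xi$ is an independent noise with $\Pr(\xi>y)=(1+e^{2y/T})^{-1}$. At $T=0$ we put $\xi=0$ and break ties arbitrarily.

Initially the spins are up on an arbitrary set $\Omega\subset\Lambda$ and form the checkerboard $(-1)^{x+z}$ elsewhere. The field is held at a storage value $B_s$ for a time $t_s$, and then at a reading value $B_r$ for a time $t_r$. We write $Q(i,\rho)$ for the square of sites with $|j-i|_\infty\le\rho$.

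**Theorem.** *Let $4-1.41d\le B_r\le4-1.34d$, and assume either*

*(a) $0<d\le1/2$ and $B_s=0$, or*

*(b) $d=1/2$ and $B_s=1$.*

*There are an absolute constant $C$ and, for each $\delta\in(0,1)$, a constant $C_\delta$ with the following property. Let $t_s\ge1$ and $t=t_s+t_r$, where $t_r\ge C_\delta e^{Ct_s}$ in case (a) and $t_r\ge C_\delta$ in case (b). Suppose that $Q(i,Ct)\subset\Lambda$, and that $Q(i,Ct_r)$ lies inside $\Omega$ or is disjoint from it. Then for all $p$ and $T\ge0$,*

$$
\Pr\big[\epsilon_i=1,\ \sigma_i(t)=\sigma_i(0)\big]\ \ge\ 1-\delta-Cp\,t^2-Ct^3e^{-d/(250T)} . \tag{1}
$$

For $d=1/2$ one may take $B_r=3.3$. Given $t_s$ and $\delta$, fix $t_r$ and take $p$ and $T$ so small that each of the last two terms is below $\delta$. The expected fraction of wrong spins is then at most $3\delta$ plus the fraction of sites in the excluded boundary layers. A sample divided into large squares, each saturated or not, therefore stores a number of bits proportional to its area, each with error at most $3\delta$. In case (b) with $p=0$, the storage time may be of order $e^{1/(1500T)}$ at fixed accuracy and resolution.

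We first determine how a single spin responds to its surroundings. Put $n_j=(1-s_j)/2\in[0,1]$. For $|v|>1$ let $a(v)=\max(-K(v),0)$ and $b(v)=\max(K(v),0)$, and let both vanish for $|v|\le1$. Let

$$
Z=\sum_{v\ne0}|v|^{-3}=4\zeta(3/2)\beta(3/2)=9.03362\ldots,
$$

where $\beta$ is Dirichlet's beta function. The symmetry $x\leftrightarrow z$ gives $\sum_vK(v)=-Z/2$. Hence

$$
h_i=2d\,(u-\phi_i),\qquad u=\frac{B-4}{2d}+\frac Z4, \tag{2}
$$

$$
\phi_i=-\Big(\frac1d+1\Big)(n_{i+e_x}+n_{i-e_x})-\Big(\frac1d-2\Big)(n_{i+e_z}+n_{i-e_z})+\sum_v\big(a(v)-b(v)\big)n_{i+v}. \tag{3}
$$

For $d\le1/2$ the first coefficient is at most $-3$ and the second is at most $0$. The saturated state has $\phi=0$. The same symmetry, applied to the even sublattice, shows that a down spin of the checkerboard has

$$
\phi=2^{-5/2}Z=1.5969\ldots \tag{4}
$$

The reading fields correspond to $1.553<u<1.589$, where both states are locally stable.

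Call a set of sites *hard-core* if no two of them are adjacent in a row. Call a configuration hard-core if its down spins form such a set. We write $a(X)$ and $b(X)$ for sums over a set $X$.

**Lemma 1.** *The total sums satisfy $S_a=a(\mathbb Z^2)\le3.6164$ and $S_b=b(\mathbb Z^2)\le1.0996$. A hard-core set $X$ has $a(X)\le2.255$ and $b(X)\le0.735$. Moreover, $a(X)\le1.548$ if $X$ also lies in the even columns, or in a closed half-plane whose edge passes through the origin.*

*Proof.* Write $f_z(x)=a(x,z)$, which is even in $x$ and in $z$. Row $0$ carries no weight. The values for rows $1$ to $4$, rounded up, are below, together with their sums over all, even and odd $x\in\mathbb Z$.

| $z$ | $x=0$ | 1 | 2 | 3 | 4 | 5 | all | even | odd |
|---|---|---|---|---|---|---|---|---|---|
| 1 | 0 | .1768 | 0 | 0 | 0 | 0 | .3536 | 0 | .3536 |
| 2 | .2500 | .1253 | .0221 | 0 | 0 | 0 | .5448 | .2942 | .2506 |
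| 3 | .0741 | .0538 | .0230 | .0066 | .0007 | 0 | .2423 | .1215 | .1208 |
| 4 | .0313 | .0261 | .0157 | .0074 | .0028 | .0007 | .1367 | .0683 | .0684 |

For $z\ge2$, $f_z$ is nonincreasing in $|x|$, with $f_z(0)=2/z^3$ and

$$
I_z=\int_0^{\infty}f_z\,dx=\left[\frac{x(x^2+2z^2)}{z^2(x^2+z^2)^{3/2}}\right]_0^{\sqrt2z}=\frac{4\sqrt2}{3\sqrt3\,z^2}.
$$

Thus $F=\sum_{z\ge5}f_z(0)<0.0488$ and $I=\sum_{z\ge5}I_z<0.2410$. It follows that $S_a\le2(1.2774+F+2I)\le3.6164$. The bound on $S_b$ follows from $S_a-S_b=Z/2-2$.

A hard-core set has at most $k+1$ points in $[-k,k]$. Decomposing $f_z$ into its level sets, we find that its weight in a row $z\ge5$ is at most $\sum_{x\ge0}f_z(x)\le f_z(0)+I_z$. In rows $1$ to $4$ its weight is at most the larger of the even and odd sums, according to whether it contains $x=0$. Therefore $a(X)\le2(0.8377+F+I)\le2.255$. If $X$ lies in the even columns, then $a(X)\le2(0.4840+F+I)<1.548$.

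A half-plane with horizontal edge has $a(X)\le2.255/2$. Up to reflection, any other half-plane is $\{x\ge\kappa z\}$. After reflecting row $-z$ in $x$, the two rows $\pm z$ contribute one hard-core set in $x\ge\kappa z$ and another in $x\le\kappa z$. Together these have at most $k+2$ points in $[-k,k]$, counted with multiplicity. For $z\ge5$ their weight is thus at most $2f_z(0)+I_z$.

For the remaining pairs of rows we use the table.

- If $\kappa=0$, the pairs $z=1,2,3,4$ contribute at most $.3536$, $.5442$, $.1956$ and $.0996$.
- If $\kappa\ne0$, one set of each pair lies strictly on one side of $x=0$ and weighs at most half the odd sum. The pairs $z=2,3,4$ then contribute at most $.4195$, $.1819$ and $.1026$. The pair $z=1$ contributes at most $.3536$ unless $|\kappa|=1$. In that case it contributes at most $.5304$, but the pair $z=2$ contributes at most $.2942+.0221$.

In all cases the first two pairs together give at most $.8978$. Hence

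$$
a(X)\le0.8978+0.1956+0.1026+2F+I<1.535 .
$$

It remains to bound $b(X)$. Row $0$ has total weight $2\zeta(3)-2$, of which $X$ takes at most $\zeta(3)/4$. On each half-row with $z\ne0$, $b$ is unimodal with maximum at most $2\cdot5^{-5/2}|z|^{-3}$. An interval of $m$ sites contains at most $(m+1)/2$ points of $X$. On a half-row, $X$ therefore takes at most half of the total weight plus half of the maximum. Summing,

$$
b(X)\le\tfrac14\zeta(3)+\tfrac12\big(S_b-2\zeta(3)+2\big)+4\cdot5^{-5/2}\zeta(3)<0.735 .\qquad\square
$$

Fix an integer $r\ge2$ with $\sum_{v\notin Q(0,r)}|K(v)|<0.001$. Whatever lies outside $Q(i,r)$ then changes $\phi_i$ by less than $0.001$. Call an update *regular* if $|\xi|\le d/500$. By (2), a regular update follows the sign of $u-\phi_i$ whenever $|u-\phi_i|>0.001$.

**Lemma 2.** *A regular update at a site $i$ with no vacancy in $Q(i,r)$ obeys the following rules.*

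1. *At $B=0$, if the two row neighbours of $i$ are parallel, the spin is set opposite to them.*
2. *At $B=B_r$, if a row neighbour is down, the spin is set up.*
3. *At $B=B_r$, if $Q(i,r)$ is a checkerboard, the spin is unchanged.*
4. *At $B=B_r$, the spin is set up if $Q(i,r)$ is hard-core and its down spins lie in a closed half-plane with $i$ on its edge, or in columns of the same parity as $i$.*
5. *At $d=1/2$ and $B=1$, if $Q(i,r)$ is hard-core, the spin is set down exactly when both row neighbours are up.*

*Proof.* In rule 1 the row neighbours exert a field of magnitude $2(1+d)$. All other sites together exert at most $2(1-2d)+(S_a+S_b)d$, which is smaller by more than $d$.

In rule 2, $\phi_i\le S_a-3<1$. Rule 3 follows from rule 2 for up spins and from (4) for down spins. In rule 4, Lemma 1 gives $\phi_i\le1.549$.

In rule 5, $u=-0.7415\ldots$ and the second coefficient in (3) vanishes. If a row neighbour is down, $\phi_i\le-3+2.255+0.001=-0.744$. Otherwise $\phi_i\ge-0.736$. $\square$

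Call a region *clean* if it contains no vacancy and all its updates up to time $t$ are regular. Until the final step of the proof we assume that the squares we use are clean.

We now lower the field. The first point is that disturbances travel at bounded speed. A *chain* is a sequence of clock rings at increasing times whose successive sites differ by at most $r$ in each coordinate. Put $N=(2r+1)^2$ and $k(\tau)=\lceil e^2N\tau\rceil$. In a time interval of length $\tau$, the expected number of chains of length $k$ ending at a given site is at most $(N\tau)^k/k!$. Consequently

$$
\Pr[\text{a chain of length }k(\tau)\text{ ends at a given site}]\le e^{-k(\tau)}\le e^{-\tau}. \tag{5}
$$

This has two consequences.

*(S1)* At the fields $0$ and $B_r$, rules 1 and 3 show that a checkerboard spin can change only after another spin of its square $Q(\cdot,r)$ has left the checkerboard. We can trace such first changes backwards in time. If $Q(i,rk(\tau))$ starts as a checkerboard, $\sigma_i$ is therefore unchanged for a time $\tau$ unless a chain as in (5) ends at $i$.

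*(S2)* The initial state is hard-core. In case (b), rule 5 shows that an update can create two adjacent down spins in a row only if its square already contains such a pair. That pair was itself created by an earlier update. So, except on an event of probability at most $(2\rho+2r+1)^2e^{-t}$, the square $Q(i,\rho+r)$ stays hard-core during storage. This uses cleanness only in $Q(i,\rho+r+rk(t))$.

In the situation of (S2), rule 5 governs all of $Q(i,\rho)$. Down spins are deposited irreversibly wherever both row neighbours are up, and the checkerboard is frozen. This is random sequential adsorption in independent rows. For an initially saturated infinite row, its known solution [12] gives the magnetisation $\exp[-2(1-e^{-t_s})]$, which tends to $e^{-2}\approx0.135$.

The saturated domains also disappear at zero field. Consider $n$ consecutive sites of a row together with their two outer neighbours, without vacancies and at $T=0$. By rule 1, flips of the $n$ sites never increase the number of parallel bonds. Each site parallel to both row neighbours removes two such bonds at rate one, while the outer sites create them at a total rate of at most two. The mean fraction of such sites, averaged over the storage time, is thus at most $1/t_s+1/n$.

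What remains of a domain is its antiferromagnetic structure. Fix an odd integer $w$, to be chosen below as an absolute constant. We say that there is a *seed* at $c$ if the down spins of $Q(c,w)$ are exactly its columns with the parity of $c$. Each row of a seed is antiferromagnetically ordered, and successive rows are in antiphase. A seed is thus a stack of horizontal domain walls.

Let $M_c$ be the rectangle centred at $c$ with half-height $w$ and half-width $w+m$. Here $m=2\lceil t_s\rceil$ in case (a) and $m=0$ in case (b). Write $|M|$ for its number of sites.

**Lemma 3.** *Let $M_c\subset\Omega$, and in case (b) suppose that rule 5 applies on $M_c$ throughout storage. There is an event $F_c$, depending only on the clocks of $M_c$ during storage, on which a seed is present at $c$ at time $t_s$. It satisfies $\Pr(F_c)\ge e^{-|M|}2^{-4w-2}$.*

*Proof.* Require that during $[0,1]$ the sites of $M_c$ in columns with the parity of $c$ all ring, and that no other site of $M_c$ rings. This has probability at least $e^{-|M|}$. The end columns are among the silent ones, since $w+m$ is odd. By rule 1 or rule 5, every ringing spin is set down. In case (b) nothing in $M_c$ changes afterwards, and the proof is complete.

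In case (a), rule 1 shows that a spin away from the ends of a row can first change only after a row neighbour has changed. A change inside $Q(c,w)$ therefore requires the $m$ outer sites at one end of its row to ring in order, from the outside inwards. For a given end this has probability at most $\Pr[\mathrm{Poisson}(t_s)\ge m]\le1/2$. We require that it happens at none of the $4w+2$ ends during $[1,t_s]$. These requirements concern disjoint sets of clocks and are independent of the first one. $\square$

We now apply the reading field. We show that a seed can become a saturated droplet, and that such a droplet grows through any domain structure. Let $D(c,\rho)$ be the set of sites with Euclidean distance $|j-c|<\rho$.

**Lemma 4.** *There are constants $R$ and $\eta\in(0,1]$ with the following property. If $\rho\ge R$ and all spins of $D(c,\rho)$ are up, then for each $j\in D(c,\rho+\eta)$ the down spins of $Q(j,r)$ lie in a closed half-plane with $j$ on its edge.*

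*Proof.* There is a $\theta\in(0,1]$ such that, for every unit vector $\nu$, the set $\{v\in Q(0,r):v\cdot\nu\ge-\theta\}$ lies in a closed half-plane through the origin. Otherwise there would be counterexamples with $\theta\to0$. Along a subsequence the finite set would be constant and $\nu$ would converge, and the limit would supply the half-plane.

Take $R\ge3r$. If $Q(j,r)$ contains a down spin at $j+v$, then $|j-c|\ge\rho/2$. With $\nu=(j-c)/|j-c|$, the inequality $|j+v-c|^2\ge\rho^2$ gives

$$
v\cdot\nu\ge-\frac{2\rho\eta+\eta^2+2r^2}{\rho}.
$$

This is at least $-\theta$ if $\eta=\theta/4$ and $R$ is large enough. $\square$

Choose the odd integer $w\ge R+r+1$. Divide the time after $t_s$ into consecutive slots. Slot $0$ has length $1$, and slot $k\ge1$ has length $4\ln(k+1)$. Let $E_c$ be the event that both of the following hold.

- In slot $0$, the sites of $Q(c,w)$ in columns with the parity of $c$ all ring, and its other sites do not.
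- In each slot $k\ge1$, all sites of $Q(c,w+k)$ ring.

The slots are independent, and each requirement has positive probability. The failure probability in slot $k\ge1$ is at most $(2w+2k+1)^2(k+1)^{-4}$, which is summable. Hence $q=\Pr(E_c)$ is a positive absolute constant.

**Lemma 5.** *If there is a seed at $c$ at time $t_s$ and $E_c$ occurs, then all spins of $D(c,R+k\eta)$ are up from the end of slot $k$ until time $t$. Only $Q(c,w+k+r)$ needs to be clean.*

*Proof.* By rule 2, an update never creates two adjacent down spins in a row, and it removes any such pair containing the updated site. So $Q(c,w)$ is hard-core throughout the reading, and $Q(c,w+k)$ is hard-core from the end of slot $k$ on.

During slot $0$, the down spins of $Q(c,w)$ stay in columns with the parity of $c$. By rule 4, each down spin of $D(c,R)$ is set up when it rings. The disc is therefore saturated at the end of this slot.

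Suppose that $D(c,R+k\eta)$ is saturated at the end of slot $k$. For $j\in D(c,R+(k+1)\eta)$, the square $Q(j,r)$ lies in $Q(c,w+k)$ and is hard-core. As long as the smaller disc is saturated, Lemma 4 and rule 4 show that every update at such a site $j$ gives an up spin. The smaller disc thus remains saturated. After slot $k+1$ the larger one is saturated as well, and the claim follows by induction. $\square$

*Proof of the theorem.* Define the clocks on all of $\mathbb Z^2$. They are independent and identically distributed, so the ergodic theorem applies to the events $E_c$. There is thus an $\ell_0(\delta)$ such that, for $\ell\ge\ell_0(\delta)$, with probability at least $1-\delta/4$ the event $E_c$ occurs for at least $q\ell^2$ sites $c\in Q(i,\ell)$.

Condition on the clocks after time $t_s$. Each rectangle $M_c$ meets at most $4|M|$ of its translates. Among the sites just found we can therefore choose at least $q\ell^2/(4|M|)$ with disjoint rectangles. Their events $F_c$ are independent of one another and of the conditioning. The probability that none occurs is at most

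$$
\exp\Big(-\frac{q\ell^2}{4|M|}\,e^{-|M|}\,2^{-4w-2}\Big). \tag{6}
$$

Choose $\ell\ge\ell_0(\delta)$ to make (6) at most $\delta/4$. In case (a), $|M|=O(t_s)$, so $\ell$ can be a $\delta$-dependent constant times $e^{O(t_s)}$. In case (b), $\ell$ depends only on $\delta$.

Put $k=\lceil2\ell/\eta\rceil$. For suitable $C$ and $C_\delta$, the assumed lower bound on $t_r$ ensures that

$$
t_r\ge1+4k\ln(k+1),\qquad e^{-t_r}\le\delta/4,
$$

and also that $t_r\ge t_s$ in case (a).

In case (b), apply (S2) with $\rho=C_1t_r$. We take the absolute constant $C_1$ so large that $Q(i,\rho-1)$ contains $Q(i,\ell+w)$ and $Q(i,rk(t_r))$. After enlarging $C_\delta$, the exceptional probability in (S2) is at most $\delta/4$.

Suppose that $Q(i,Ct_r)\subset\Omega$. For large $C$, all the rectangles $M_c$ with $c\in Q(i,\ell)$ lie in $\Omega$. Outside the exceptional events, Lemma 3 provides a seed at a site $c\in Q(i,\ell)$ for which $E_c$ occurs. Since $|i-c|\le\sqrt2\,\ell<R+k\eta$, Lemma 5 gives $\sigma_i(t)=+1$.

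Suppose instead that $Q(i,Ct_r)$ is disjoint from $\Omega$. In case (a), apply (S1) to the whole cycle, whose length is at most $2t_r$. In case (b), the checkerboard in $Q(i,\rho-1)$ is frozen during storage by (S2), and we apply (S1) to the reading time. In both cases $\sigma_i$ is unchanged, apart from a further event of probability at most $\delta/4$.

All these exceptional events depend only on the clocks, and their total probability is at most $\delta$. All squares that had to be clean lie in $W=Q(i,C_2t)$ for an absolute constant $C_2$. An update is irregular with probability at most $2e^{-d/(250T)}$. Thus $W$ fails to be clean with probability at most

$$
|W|\,\big(p+2te^{-d/(250T)}\big).
$$

Enlarging $C$ gives (1). $\square$

The proof confirms the proposal of [3] that antiferromagnetic domain walls can carry the memory. It also shows that vacancies are not required. At zero field the dipole interaction makes ordered stretches of a row rigid, so a stack of walls can decay only from its ends. At $B_s=1$ it does not decay at all under regular updates in hard-core surroundings. The dipole interaction is needed for reading too: at $d=T=0$, saturation is unstable for $B<4$ and the checkerboard is unstable for $B>4$.

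The constants in (1) are not numerically useful, and the theorem does not cover the simulated values $p=5\%$, $T=0.1$ and $B_r=2.65$. The recovered domains are not claimed to be stationary, which is why the excluded layer grows with $t_r$. At zero field our bound on that layer also grows exponentially with $t_s$. Whether pinning by vacancies permits recovery at fixed resolution after unlimited storage at zero field remains open.

**References**

[1] E. Stryjewski and N. Giordano, Adv. Phys. **26**, 487 (1977).

[2] J. Mattsson et al., J. Magn. Magn. Mater. **130**, 216 (1994).

[3] U. Nowak and A. Hucht, *Monte Carlo Simulation of Ising Models with Dipole Interaction*, arXiv:cond-mat/9410028.

[4] U. Nowak and K. D. Usadel, Phys. Rev. B **39**, 2516 (1989).

[5] J. P. Sethna, K. Dahmen, S. Kartha, J. A. Krumhansl, B. W. Roberts and J. D. Shore, Phys. Rev. Lett. **70**, 3347 (1993).

[6] N. Croce, H. Salahshoor and D. Z. Rocklin, *Multi-field Return Point Memory*, arXiv:2605.23781.

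[7] J. M. Deutsch, A. Dhar and O. Narayan, *Return to return point memory*, arXiv:cond-mat/0310484.

[8] M. S. Pierce et al., arXiv:cond-mat/0611542; H. G. Katzgraber and G. T. Zimányi, arXiv:cond-mat/0509515.

[9] T. E. Harris, Adv. Math. **9**, 66 (1972).

[10] J. Gravner and D. Griffeath, Trans. Amer. Math. Soc. **340**, 837 (1993); B. Bollobás, P. Smith and A. Uzzell, Combin. Probab. Comput. **24**, 687 (2015).

[11] G. De Smedt, C. Godrèche and J. M. Luck, arXiv:cond-mat/0202465; A. Iaizzi, arXiv:2001.09268.

[12] P. J. Flory, J. Am. Chem. Soc. **61**, 1518 (1939); J. W. Evans, Rev. Mod. Phys. **65**, 1281 (1993).
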